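\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\def\Z{\mathbb Z}\def\P{\mathbb P}\def\eps{\varepsilon}
\def\cR{\mathcal R}\def\cQ{\mathcal Q}\def\cP{\mathcal P}\def\cU{\mathcal U}
\title{Finitary isomorphism for smooth surface diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a topologically mixing $C^\infty$ surface diffeomorphism of positive entropy, with its measure of maximal entropy, is finitarily isomorphic to an IID process. Entropy therefore classifies these diffeomorphisms up to conjugacy by a homeomorphism between sets of full measure. No uniform hyperbolicity is assumed.
\end{abstract}

\section{Introduction}

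Consider two homeomorphisms of compact metric spaces, each with an invariant Borel probability measure. They are \textbf{finitarily isomorphic} if they are conjugate by a measure-preserving homeomorphism between invariant Borel sets of full measure. For finite-valued stationary processes, this says that each symbol of either process is determined by a finite random window of the other. A \textbf{measure of maximal entropy} (MME) is an invariant probability measure whose entropy equals the topological entropy.

\begin{thm}\label{main}
Let $f$ be a $C^\infty$ diffeomorphism of a closed surface with positive topological entropy, and let $\mu$ be an ergodic MME. Then $(f,\mu)$ is finitarily isomorphic to the product of a finite-valued IID process and a cyclic permutation. If $\mu$ is mixing, the permutation is trivial.
\end{thm}

When $f$ is topologically mixing, its MME is unique and mixing~\cite{BCS1}. Together with the Keane--Smorodinsky theorem, this gives the following.

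\begin{cor}
Two topologically mixing $C^\infty$ diffeomorphisms of closed surfaces with positive entropy, equipped with their MMEs, are finitarily isomorphic if and only if their entropies are equal.
\end{cor}

\noindent\textbf{Background and discussion.}
Adler and Weiss~\cite{AW} classified the hyperbolic automorphisms of the two-torus by entropy. Adler and Marcus~\cite{AM} did the same for mixing shifts of finite type, with conjugacies that are continuous almost everywhere in both directions. Keane and Smorodinsky~\cite{KS1,KS2} obtained the finitary classification of IID processes and finite mixing Markov chains. Through Markov partitions, these results cover uniformly hyperbolic diffeomorphisms. Rudolph~\cite{Ru} treated countable mixing Markov chains with exponential return times, and Spinka~\cite{Sp} recently gave a direct proof that also allows infinite entropy. Boyle, Buzzi and G\'omez~\cite{BBG} extended the Adler--Marcus theorem to strongly positively recurrent Markov shifts.

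For general surface diffeomorphisms, Sarig~\cite{Sa} constructed codings by countable Markov shifts, and Buzzi~\cite{Bu2} made them injective. Buzzi, Crovisier and Sarig proved that in the $C^\infty$ mixing case the MME is Bernoulli~\cite{BCS1} and the shift can be taken strongly positively recurrent~\cite{BCS2}. There is also a Borel classification~\cite{BB,BCS1}. To our knowledge, the finitary classification had remained open, and it does not follow from these results. The codings are continuous, but their inverses are only known to be measurable: the Markov rectangles are built from Pesin blocks, and need not have interior in the support of $\mu$. Nor is there a general principle to fall back on, since Gabor~\cite{Ga} showed that a finitary factor of an IID process need not be finitarily isomorphic to one.

We do not try to invert the coding. We build an isomorphism to an IID process whose marginal has a dense set of atoms in $[0,1]$, by imposing finitely many local rules at a time. Each new rule is first stated on a Markov rectangle and then extended to a neighborhood of it. The extension misreads some rare long excursions, and we make room for these by moving every IID coordinate slightly. The proof gives no bound on the coding radius.

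\section{Proof}

Let $f$ be a homeomorphism of a compact metric space $(X,d)$, and write $d_n(x,x'):=\max_{0\le i<n}d(f^ix,f^ix')$. Take a countably infinite set of \textbf{loops} $\lambda$ with lengths $|\lambda|\ge1$. A \textbf{state} is a pair $(\lambda,k)$ with $0\le k<|\lambda|$, and $\Sigma$ is the space of bi-infinite sequences of states obtained by concatenating loops. A \textbf{tower} of entropy $h>0$ is a family of \emph{pairwise disjoint compact} sets $\Lambda_s\subset X$, indexed by the states, with the following properties.
\begin{itemize}
\item[(T1)] For $y\in\Sigma$, the sets $\bigcap_{|i|\le N}f^{-i}\Lambda_{y_i}$ are non-empty, and their diameters tend to $0$ as $N\to\infty$, uniformly in $y$. We write $\pi(y)$ for their common point.
\item[(T2)] The weights $e^{-h|\lambda|}$ form a probability law, under which $|\lambda|$ has exponential tail. The lengths have greatest common divisor $1$.
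\item[(T3)] For some $c>0$, every ergodic measure is either carried by $\pi(\Sigma)$, or has entropy at most $h-2c$ and vanishes on every $\Lambda_s$.
\end{itemize}
The measure of the tower is the image under $\pi$ of the stationary concatenation of independent loops. We also need asymptotic entropy expansiveness, in the following form~\cite[Proposition~2.2]{Bo}.
\begin{itemize}
\item[(E)] For every $\delta>0$ there is $r>0$ such that, for every $r'>0$, sets of $d_n$-diameter at most $r$ contain $O(e^{\delta n})$ points that are $r'$-separated in $d_n$, uniformly over the sets.
\end{itemize}

Fix a purely atomic law $\nu$ on $[0,1]$ with entropy $h$ and dense atoms, such that $0$ and $\frac23$ are not atoms and
\begin{equation}\label{nu}
\nu([\tfrac23,1])>e^{-h},\qquad \nu(\{s\})/\nu([0,s])\to0\quad\text{as }s\downarrow0.
\end{equation}
For example, give the intervals $(\frac1{k+1},\frac1k]$, $k\ge2$, small masses proportional to $k^{-2}$, each spread over a dense set with bounded entropy. Then distribute the remaining mass, nearly all of it above $\frac23$, so as to reach entropy $h$.

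The theorem rests on two propositions.

\begin{prop}\label{tower}
Let $f$ be as in Theorem~\ref{main}, let $\mu$ be a mixing MME and let $X$ be its support. Then $(X,f)$ satisfies {\rm(E)} and has a tower of entropy $h_{\rm top}(f)$ whose measure is $\mu$.
\end{prop}

\begin{prop}\label{iso}
If $(X,f)$ satisfies {\rm(E)} and has a tower of entropy $h$ with measure $\mu$, then $(f,\mu)$ is finitarily isomorphic to the shift on $([0,1]^\Z,\nu^\Z)$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{main}]
Write $1=\sum_na_ne^{-hn}$ with bounded integers $a_n\ge0$, where $a_1\ge1$ and infinitely many $a_n$ are non-zero (the quasi-greedy expansion). The strings $i\,0^{n-1}$, $1\le i\le a_n$, are the loops of a tower in the subshift they generate, and subshifts satisfy (E). The measure of this tower is a mixing finite-valued process in which the symbol $1$ is a renewal state with exponential return time. Such a process is finitarily isomorphic to an IID process (\cite{Ru}, \cite[Theorem~1.1]{Sp}), which may be taken finite-valued~\cite{MS}. Applying Proposition~\ref{iso} to this subshift and to the tower of Proposition~\ref{tower} proves the mixing case.

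In general, by~\cite[Theorems~1 and~2]{BCS1}, the support of $\mu$ is a union of $p$ cyclically permuted compact sets with $\mu$-null overlaps, on each of which $\mu$ induces a mixing MME of $f^p$. Apply the mixing case to $f^p$ on one of them. By~\cite{KS1} we may take the target to be the $p$-th power of an IID shift of entropy $h$. Now extend equivariantly.
\end{proof}

The first part of the next proof is the magic word and Bowen quotient construction of Buzzi~\cite{Bu2}, which we include in the form we need. The second part makes the rectangles compact.

\begin{proof}[Proof of Proposition~\ref{tower}]
Property (E) holds for all $C^\infty$ maps of compact manifolds~\cite{Bu1}. The set $X$ is a homoclinic class. By~\cite[Theorem~2 and Section~3]{BCS1} and~\cite[Theorem~10.5]{BCS2} (see also~\cite[Section~4]{LT}), there are an irreducible countable Markov shift $\Sigma_0$ of entropy $h$ and a H\"older equivariant map $\pi_0\colon\Sigma_0\to X$ as follows. Let $\Sigma_0^\#$ be the set of paths in which some vertex recurs in the past and some vertex recurs in the future.
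\begin{itemize}
\item $\pi_0$ is finite-to-one on $\Sigma_0^\#$, and every ergodic measure on $X$ of entropy above $h/2$ lifts to $\Sigma_0$.
\item There is a reflexive symmetric relation $\sim$, under which each vertex is related to finitely many, such that $y,y'\in\Sigma_0^\#$ have the same image if and only if $y_i\sim y'_i$ for all $i$.
\item $\Sigma_0$ is strongly positively recurrent.
\end{itemize}
The last property implies that $\Sigma_0$ has a unique MME, under which the waiting time for any finite path has exponential tail. Moreover, for each finite path there is $c_0>0$ such that invariant measures of entropy above $h-c_0$ give it mass above $c_0$~\cite{RS}.

For a finite path $W$ with a marked position, let $S(W)$ be the set of vertices seen at that position by paths related to $W$. Choose $W$ so that $S:=S(W)$ has the least possible size, $d_*$. Let $\Omega_0$ be the set of paths that see $W$ infinitely often in both directions. Take $y\in\Omega_0$, and times $i<j$ at which the marked position of $W$ occurs. By minimality and compactness, the paths related to $y$ take exactly the values in $S$ at time $i$, and likewise at time $j$. So the matrix counting the paths from $S$ to $S$ related to $y_{[i,j]}$ has no zero row or column. Bi-infinite concatenations of these paths lie in the fiber of one periodic point, so there are finitely many of them. Hence the matrix is a permutation matrix. It follows that the fiber of $y$ in $\Sigma_0^\#$ consists of $d_*$ paths. These are vertex-disjoint at each time and no edge leads from one to another, since otherwise splicing would produce a further path.

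Consider the graph whose vertices are the sets of $d_*$ pairwise related vertices, with an edge between two sets when the original edges between them form a bijection. Each path in this graph splits into $d_*$ rows, and each fiber above gives such a path. Spreading $\mu$ uniformly over the fibers gives an MME of $\Sigma_0$, so in a typical fiber every row sees $W$. Thus we can choose $y,i,j$ so that every row of the resulting path $V$ on $[i,j]$ contains $W$. Taking $j-i$ large, we may also assume that some cycle connected to $V$ in both directions avoids $V$. Let $W'$ be a segment of $y$ containing the occurrences of $W$ at $i$ and $j$. In $\Omega_0$, each occurrence of $W'$ produces an occurrence of $V$.

Let $\Omega_1$ be the set of paths in the new graph that see $V$ infinitely often in both directions. The rows of such a path lie in $\Omega_0$, so they form a whole fiber. This defines a uniformly continuous \emph{injective} equivariant map $\pi_1\colon\Omega_1\to X$. For some $c_0>0$, every ergodic measure of entropy above $h-c_0$ lifts to $\Omega_1$ and gives $V$ mass above $c_0$. Cut the paths of $\Omega_1$ at the occurrences of $V$ into excursions, of which there are infinitely many kinds. The lift of $\mu$ has maximal entropy, so its excursions are independent, and each excursion of length $n$ has probability $e^{-hn}$~\cite{Gu}. Their lengths have exponential tail, by comparison with $W'$.

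Put $\Delta:=3/c_0$. Let $\Omega_*$ be the compact set of paths in $\Omega_1$ whose visit times $\dots<T_{-1}<T_0<T_1<\cdots$ to $V$ satisfy $T_0=0$ and $|T_k|\le\Delta|k|$ for all $k$. By the maximal ergodic inequality, each lift above gives $\Omega_*$ positive mass. Visits to $\Omega_*$ correspond to the indices $k$ at which the walk $\Delta k-T_k$ is at least as large as all earlier values and at most as large as all later ones. Our loops are the finite sequences of excursions between consecutive visits.

Given visits at its two ends, whether a segment contains a further visit depends on that segment alone. Hence loops can be concatenated freely, and under $\mu$ they are independent with probabilities $e^{-h|\lambda|}$. The walk has positive drift and exponential moments. Each record has a fixed positive chance of never being undercut, and both a failure and the wait for the next record take times with exponential tails. So $|\lambda|$ has exponential tail. The lengths have greatest common divisor $1$ because $\mu$ is mixing. This gives (T2).

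Let $\Lambda_{(\lambda,k)}$ be the image under $f^k\pi_1$ of the set of paths in $\Omega_*$ whose first loop is $\lambda$. That set is compact, being a product of a compact set of pasts, the loop $\lambda$, and a compact set of futures. Injectivity and uniform continuity of $\pi_1$ give disjointness and (T1). An ergodic measure that charges $\pi_1(\Omega_*)$ is carried by $\pi(\Sigma)$, by recurrence, and all those of entropy above $h-c_0$ do charge it. This gives (T3).
\end{proof}

The rest of the paper proves Proposition~\ref{iso}. We begin with two facts about $\nu$. Its quantile function $Q$ is continuous, since $\nu$ has full support. Let $\omega$ be the modulus of continuity of $Q$. Distances in $[0,1]^n$ are in the supremum norm.

\begin{lemma}\label{move}
{\rm(a)} If the conditional law of each coordinate of $z\in[0,1]^n$, given the others, is within total variation distance $\eps$ of $\nu$, then $z$ can be coupled with a sample of $\nu^n$ within distance $\omega(\eps)$.

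{\rm(b)} Let $0<\tau<1$. A measure $\xi\le A\nu^n$ of total mass at most $B$ can be transported, by distance at most $\omega(\tau)$, to a measure bounded by $A^{1-\tau}B^\tau\nu^n$.
\end{lemma}

\begin{proof}
(a) The same bound holds given only the earlier coordinates. Sample both vectors from left to right, by applying quantile functions to the same uniform variables.

(b) Lift $\xi$ through $Q$ to a measure $\xi'$ on the cube with Lebesgue density at most $A$. The closed $\tau$-neighborhood $S_\tau$ of a compact set $S$ in the cube contains $(1-\tau)S+\tau[0,1]^n$. By the Brunn--Minkowski inequality, $|S_\tau|\ge|S|^{1-\tau}$. Thus $\xi'(S)\le(A|S|)^{1-\tau}B^\tau\le A^{1-\tau}B^\tau|S_\tau|$. Strassen's marriage theorem for measures~\cite{St} gives the transport, which we project by $Q$.
\end{proof}

\noindent\textbf{Words.}
Fix distinct loops $\alpha,\beta$. A \textbf{brick} is $\alpha$ followed by finitely many loops other than $\alpha$, and a \textbf{word} is a finite concatenation of bricks. Put $\gamma_j:=\alpha\beta^j$. The weights $e^{-h|\cdot|}$ define an aperiodic law on bricks with exponential tail. For a set $\Gamma$ of bricks, let $W_n(\Gamma)$ be the set of words of length $n$ made from $\Gamma$, and let $u_n(\Gamma):=e^{-hn}|W_n(\Gamma)|\le1$. Let $\Gamma_L$ be the set of bricks of length at most $L$. When $\Gamma$ is the set of all bricks we write $u_n$, and $u:=\lim u_n\in(0,1)$. We use two standard consequences of renewal theory:
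\begin{gather}
\text{for each non-empty word $v$ there is $\kappa>0$ such that $O(e^{(h-\kappa)n})$ words of length $n$ avoid $v$;}\label{avoid}\\
\text{for each $\eta>0$ there is $L$ such that $u_n(\Gamma_L)\ge e^{-\eta n}$ for all large $n$.}\label{lower}
\end{gather}

A point $x$ \textbf{reads} the state $s$ at time $i$ if $f^ix\in\Lambda_s$. It reads at most one state at each time. For a word $w$, put $x_w:=\pi(\beta^\infty w\alpha\beta^\infty)$, with $w$ starting at time $0$. By (T1), for any $\rho>0$ and all large $j$,
\begin{equation}\label{close}
\text{if $x$ reads $\gamma_jw\gamma_j$, with $w$ starting at time $0$, then $d_{|w|}(x,x_w)<\rho$.}
\end{equation}
The same holds when either $\gamma_j$ is replaced by the corresponding tail in the definition of $x_w$. States of $\alpha$ and $\beta$ are called \textbf{idle}. Let $E_N$ be the compact set of points that read idle states throughout some interval of length $N$ containing $0$.

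\medskip\noindent\textbf{Rules.}
A \textbf{forward rule} is a pair $(F,J)$, with $F\subset X$ compact and $J\subset[0,1]$ open. A \textbf{backward rule} is a pair $(B,O)$, with $B\subset[0,1]^I$ compact for some finite interval $I\ni0$, and $O\subset X$ open. They make the demands
\[ f^ix\in F\ \Rightarrow\ z_i\in J,\qquad\qquad z_{i+I}\in B\ \Rightarrow\ f^ix\in O. \]
We call $F,B$ the \textbf{triggers} and $J,O$ the \textbf{conclusions}. For a finite set $\cR$ of rules and $z\in[0,1]^n$, the pair $(x,z)$ is \textbf{$t$-valid} if $(x,z')$ meets all demands that fit in $[0,n)$ whenever $\|z'-z\|<t$. The stronger set $\cR^\rho$ is obtained by replacing each $F$ by its closed $\rho$-neighborhood and each $O$ by $\{x:d(x,X\setminus O)>\rho\}$. If $(x,z)$ is $t$-valid for $\cR^{\rho+\rho'}$ and $d_n(x,x')\le\rho'$, then $(x',z)$ is $t$-valid for $\cR^\rho$.

We call $\cR$ \textbf{guarded} if, for some $a>0$ and $N$:
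\begin{itemize}
\item each sequence in a backward trigger has all entries above $2a$ and some entry below $\frac13$;
\item the sets $F$ and $O$ are disjoint from $E_N$;
\item every orbit has a \textbf{free} point, that is, a point in no forward trigger.
\end{itemize}
By compactness, $\cR^\rho$ is then guarded for small $\rho$. Numbers in $[0,a]$ are called \textbf{blank}, and we always take $t<\min\{a,\frac13\}$. Valid pieces can be glued in two ways: across a free site where $z$ is blank, or across a brick $\gamma_j$ of length at least $N$, read by $x$, on which $z$ is blank at both ends and is blank or at least $\frac23$ elsewhere. In both cases no rule is triggered at or across the junction.

We will maintain two properties of a set of rules, each for a given $t>0$.
\begin{itemize}
\item[(P1)] There is $L$ such that, whenever $\Gamma\supset\Gamma_L$ and $W_n(\Gamma)\ne\emptyset$, a uniform $y\in W_n(\Gamma)$ can be coupled with $z\sim\nu^n$ so that $(x_y,z)$ is almost surely $t$-valid.
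\item[(P2)] There is $b>0$ such that the following holds for every $r>0$ and all large $n$. If $S\subset X$ is $r$-separated in $d_n$ and $|S|\le e^{(h-c)n}$, then there are laws $K_x$ on $[b,1]^n$, for $x\in S$, such that $(x,z)$ is $t$-valid for $K_x$-almost every $z$, and $\sum_xK_x\le e^{hn}\nu^n$.
\end{itemize}
We call $\cR$ \textbf{feasible} if, for some $\rho,t>0$, the set $\cR^\rho$ is guarded and satisfies (P1) and (P2). The empty set is feasible: take $K_x=\nu(\cdot\mid[b,1])^n$ with $b$ small.

\begin{lemma}\label{step}
For any $\eps>0$, a feasible set can be enlarged to a feasible set by adding rules whose conclusions have diameter at most $\eps$, in such a way that the interiors of the new forward triggers cover $\mu$-measure at least $1-\eps$, and the interiors of the new backward triggers cover $\nu^\Z$-measure at least $1-\eps$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{iso}]
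Apply Lemma~\ref{step} repeatedly, with $\eps=2^{-k}$ at stage $k$. At each stage, take the coupling in (P1) for the set of all bricks, shift it by a uniform time in $[0,n)$, and pass to a weak limit as $n\to\infty$. By the renewal theorem, this gives a joining of $\mu$ and $\nu^\Z$. Let $\mathbf m$ be a weak limit of these joinings. On the support of $\mathbf m$, every rule holds in the closed form ``the interior of the trigger implies the closure of the conclusion''.

Let $X'$ be the set of $x$ such that each $f^ix$ lies in the interior of a stage-$k$ forward trigger for infinitely many $k$. Define $Z'\subset[0,1]^\Z$ in the same way from backward triggers. Both sets are invariant and have full measure. On $G:=\operatorname{supp}\mathbf m\cap(X'\times Z')$, the forward rules show that $z$ is a continuous function of $x$, and the backward rules show that $x$ is a continuous function of $z$. So $G$ is the graph of the required homeomorphism.
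\end{proof}

We prove Lemma~\ref{step} after two more lemmas. The first produces the new rules, but its forward triggers may have empty interior. Its third step is a form of the marriage lemma of Keane and Smorodinsky~\cite{KS1}. Matching two marker processes exactly by auxiliary randomization, as in its second step, is an idea from~\cite{AJR,Sp}, although our construction is different.

\begin{lemma}\label{dict}
Let $\cR$ be feasible and $\eps>0$. There are a set $\cQ$, obtained by adding backward rules to $\cR$, a finite set $\cP$ of forward rules, and $\rho,t>0$ with the following properties.
\begin{itemize}
\item[\rm(i)] The new conclusions have diameter at most $\eps$. The triggers of $\cP$, and the interiors of the new backward triggers, each cover measure at least $1-\eps$.
\item[\rm(ii)] Each trigger of $\cP$ is the set of points that read $v\alpha$ at a given position, for some word $v$.
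\item[\rm(iii)] $\cQ^{2\rho}\cup\cP$ is guarded and satisfies {\rm(P1)}, and $\cQ^{2\rho}$ satisfies {\rm(P2)}.
\item[\rm(iv)] For all $x$ and $n$, some $z\in[0,1]^n$ makes $(x,z)$ $t$-valid for $\cQ^{2\rho}\cup\cP$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\rho_0,t_0,L_0,a,N,b$ witness the feasibility of $\cR$.

\emph{Step 1: switches and cells.} Choose $N_\eps$ so that the sets in (T1) with $N=N_\eps$ have diameter at most $\eps/2$, and so that, with $\mu$-probability at least $1-\eps/10$, non-idle states are read in both $[-N_\eps,-1]$ and $[1,N_\eps]$. For a large $j_0$, a \textbf{switch} is an occurrence of $\gamma_{j_0+2}\gamma_{j_0}\gamma_{j_0+1}$ or $\gamma_{j_0+2}\gamma_{j_0+1}\gamma_{j_0}$. Switches cannot overlap. Two words are in the same \textbf{class} if they differ only in the forms of their switches. Take $j_0$ so large that:
\begin{itemize}
\item a $\mu$-typical site is within $N_\eps$ of a switch with probability at most $\eps/10$;
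\item sites in switches lie in $E_N$;
\item changing switches moves the orbit of $x_w$ by less than $\rho_0/4$ at all other sites.
\end{itemize}
If $(x_w,z)$ is valid for $\cR^{\rho_0}$, then no rule is triggered at a site of a switch. Hence $(x_{w'},z)$ is valid for $\cR^{3\rho_0/4}$, with the same $t$, for all $w'$ in the class of $w$. By~\eqref{avoid}, there are $O(e^{(h-\kappa)m})$ classes of words of length $m$, for some $\kappa>0$.

Partition $[0,1]$ into finitely many intervals, called cells, of length less than $\min\{t_0/4,\eps/2\}$, with no endpoint in $(0,1)$ an atom and with $\frac23$ an endpoint. The \textbf{name} of a sequence is its sequence of cells. We take the partition so fine that its entropy $H$ lies in $(h-\kappa,h)$ and its first two cells $A,A'$ lie in $[0,\min\{a,b/2,\frac14\}]$. Fix $\eta>0$ with $h-\kappa+3\eta<H<h-3\eta$.

\emph{Step 2: markers.} Let $\gamma:=\gamma_j$ and $\ell:=|\gamma|$, where $j$ is large. A \textbf{candidate} is an interval of length $\ell$ on which $z\in A'\times[\frac23,1]^{\ell-2}\times A$. Distinct candidates are disjoint. Let $\sigma$ be the probability that a given interval is a candidate, and put $q:=e^{-h\ell}/(\sigma u_\ell)$. As $j\to\infty$ we have $\sigma\to0$, and $q\to0$ by~\eqref{nu}.

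Fix $\Gamma\supset\Gamma_L$, where $L\ge\ell$ will be chosen last. Let $y$ be uniform in $W_n(\Gamma)$, let $z\sim\nu^n$, and let $y^\circ$ be a copy of $y$ independent of $z$. Each candidate whose two ends are brick boundaries of $y^\circ$ is declared a \textbf{marker} independently with probability $q$. Consider $k$ disjoint intervals of length $\ell$, leaving gaps $m_0,\dots,m_k$. They are all markers with probability
\[ (\sigma qu_\ell)^k\prod_iu_{m_i}(\Gamma)\Big/u_n(\Gamma)=e^{-kh\ell}\prod_iu_{m_i}(\Gamma)\Big/u_n(\Gamma). \]
This is also the probability that they are all occupied by $\gamma$ in $y$. By inclusion--exclusion, we may couple so that the markers are exactly the occurrences of $\gamma$ in $y$.

Call the gaps between markers \textbf{windows}. Given the markers, the windows are independent on each side. On a window of length $m$, the word is uniform in $W_m(\Gamma\setminus\{\gamma\})$, and $z$ has a law $\nu_m$ whose density with respect to $\nu^m$ is proportional to $\mathbb E(1-q)^{\#}$. Here $\#$ counts the candidates with both ends at brick boundaries of a uniform word in $W_m(\Gamma)$. This density depends only on the name, and for $m\le L$ it does not depend on $\Gamma$. Changing one coordinate changes it by a factor between $1-q$ and $(1-q)^{-1}$.

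Apply (P1) to $\Gamma\setminus\{\gamma\}$, which is allowed as $\ell>L_0$, and then apply Lemma~\ref{move}(a). For large $j$, this couples the word $w$ and the name $\zeta$ of a window so that
\begin{equation}\label{comp}
\text{$(x_{w'},z')$ is $t_0/2$-valid for $\cR^{3\rho_0/4}$, for all $w'$ in the class of $w$ and all $z'$ with name $\zeta$.}
\end{equation}

\emph{Step 3: a dictionary.} Let $m\le L$. By~\eqref{lower}, Cram\'er's theorem and the bound $(1-q)^{\pm m}$ on the density, the following hold as $m\to\infty$, uniformly in large $j$: there are at least $e^{(h-\eta)m}$ possible words, and $e^{-(H+\eta)m}\le\nu_m(\zeta)\le e^{-(H-\eta)m}$ with probability $1-o(1)$.

Replace the joint law of the class and the name by an extreme point among the laws with the same marginals and no larger support. Its support is a forest. So the number of names joined to more than one class is less than the number of classes. The other names are called \textbf{decodable}, and they have total probability $1-o(1)$.

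Call $\zeta$ common if $\nu_m(\zeta)\ge e^{-(H+\eta)m}$. In each class, list the words, list the names joined to the class with the common ones first, and couple the two lists monotonically. A word $w$ is \textbf{encodable} if it is then paired with a single name $\zeta(w)$. The words paired only with uncommon names have probability $o(1)$. The number of other non-encodable words is at most the number of edges of the forest at common names, which is at most $e^{(H+\eta)m}+O(e^{(h-\kappa)m})$. So a word is encodable with probability $1-o(1)$. The new coupling still satisfies~\eqref{comp}.

Choose $m_0$, independent of $j$, so that both failure probabilities are at most $\eps/10$ for $m\ge m_0$. Under $\mu$, the brick $\gamma$ has frequency $ue^{-h\ell}$. So there is $M_0=M_0(\eps)$ such that, for large $j$, a typical site lies in a window of length between $m_0$ and $M:=M_0e^{h\ell}$ with probability at least $1-\eps/10$. We require $L\ge M$. For windows of these lengths we use the new coupling, chosen once for all $\Gamma$ and $n$. For the other windows we keep the coupling of Step~2.

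\emph{Step 4: making the markers visible in $z$.} Let $q_I\le q$ be the conditional probability that the candidate $I$ is a marker, given the name of $z$ and the status of the earlier candidates. We claim that for each $\delta>0$ there is $R$ such that, for $j$ and then $L$ large,
\begin{equation}\label{haz}
|q_I-qu^2|\le\delta qu^2\quad\text{if $I$ is at distance at least $R$ from $0$, $n$ and all other candidates.}
\end{equation}
Normalize the weights on $\Gamma$ to a law $e^{-h|\cdot|}\theta^{|\cdot|}$. As $L\to\infty$ we have $\theta\to1$, and these laws have uniformly exponential tails. Their renewal sequences $\tilde u_m$ tend to $u$ as $m,L\to\infty$, uniformly in $\Gamma$. Let $I=[k,k+\ell)$, and let the last earlier marker end at $s$, with $s=0$ if there is none. After $s$, the boundaries of $y^\circ$ form a renewal process $T$ conditioned to hit $n$. For the unconditioned process, let $G_i$ be the event that no candidate within $[s,i)$ is a marker. Then $G_k=G_{k-R}$, and
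\[ q_I=q\,\tilde u_\ell\,\tilde u_{n-k-\ell}\;\P(k\in T\mid G_k)\big/\P(n\in T\mid G_k). \]
We have $\P(G_i)\le(1-q)^{-(k-i)}\P(G_k)$ for $i\le k$. Decomposing according to the last point of $T$ before $k-R$ gives, for some $c'>0$,
\[ \P\big(T\cap[k-R,k-R/2]=\emptyset\mid G_k\big)=O\Big(\sum_{i>R}(1-q)^{-i}e^{-c'(i-R/2)}\Big). \]
This is small when $R$ is large and $q$ is small. If $T$ does hit this interval, it then hits each of $k$ and $n$ with probability close to $u$. This proves~\eqref{haz}.

We now resample $z$, keeping its name, the markers and $y$. For each candidate $I$, take $V_I$ uniform on $[0,q_I)$ if $I$ is a marker and uniform on $[q_I,1]$ otherwise. Let the last entry of $I$ be $Q(\nu(A)V_I)$. Sample all other entries independently from $\nu$ conditioned on their cells. Given the name, the $V_I$ are independent and uniform, so again $z\sim\nu^n$.

Put $v_\pm:=\nu(A)qu^2(1\pm\delta)$. Call a candidate \textbf{clear} if its last entry exceeds $Q(\nu(A)q)$, or if no other candidate is within distance $R$ and its last entry lies outside $[Q(v_-),Q(v_+)]$. At distance at least $R$ from $0$ and $n$, a clear candidate is a marker exactly when its last entry is less than $Q(v_-)$. By~\eqref{nu}, and since $R\sigma\to0$, unclear candidates have frequency $(2\delta+o(1))ue^{-h\ell}$ at most. We choose $\delta$ so small that, with probability at least $1-\eps/10$, none lies within $2M$ of a given site.

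\emph{Step 5: the rules.} A site of a word is \textbf{ordinary} if it is farther than $N_\eps$ from the ends and from all switches, and has non-idle sites within $N_\eps$ on both sides. The ordinary sites, and the states within $N_\eps$ of them, depend only on the class. Below, all windows have length in $[m_0,M]$.

For each encodable $w$ and ordinary site $k$, put a rule in $\cP$. Its trigger is the set of points that read $\gamma w\gamma\alpha$ with site $k$ of $w$ at time $0$. Its conclusion is a slightly enlarged open version of the cell $\zeta(w)_k$.

For each decodable $\zeta$ and each ordinary site $k$ of a word $w$ in its class, add a backward rule. Consider the event that $\zeta$ appears, with its site $k$ at time $0$, between two clear candidates with last entries below $Q(v_-)$, and that all candidates inside $\zeta$ are clear with last entries above $Q(v_-)$. We regard it as an event on the interval extending $R+\ell$ sites beyond the two outer candidates. It is open up to a null set. The trigger is a compact subset of its interior with positive entries, chosen so that the interiors of the triggers lose at most $\eps/10$ of measure in total. The conclusion is a small open neighborhood of $\bigcap_{|i|\le N_\eps}f^{-i}\Lambda_{w_{k+i}}$.

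Property (ii) is clear. Property (i) follows by adding up the failure probabilities above. For the backward rules, we do this at a uniform site of the coupling for all bricks, as $n\to\infty$.

Take $\rho$ and $t$ small. The new sets $F$ and $O$ avoid $E_{2N_\eps}$. An orbit that meets a trigger of $\cP$ reads $\gamma\alpha$, and the sites of that $\gamma$ are free. Hence $\cQ^{2\rho}\cup\cP$ is guarded, with new constants. Our coupling is valid for $\cR^{\rho_0/2}$, by~\eqref{close}, \eqref{comp} and gluing across the markers. It is valid for the new rules by construction. This gives (P1). Each new backward trigger has an entry below $Q(v_-)\le b/2$, so (P2) persists.

For (iv), take $z\in[b,1]^n$ valid for $\cR^{\rho_0}$, using (P2) with $S=\{x\}$ and restricting from a larger length if needed. Wherever $x$ reads $\gamma w\gamma\alpha$ with $w$ encodable, overwrite $z$ on $w$ by the midpoints of the cells of $\zeta(w)$, and put $0$ at the two adjacent sites. The result is valid for $\cR^{\rho_0/2}\cup\cP$, by~\eqref{close}, \eqref{comp} and gluing. It triggers no new backward rule, because $Q(v_-)$ is less than the midpoint of $A$ when $j$ is large.
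\end{proof}

We keep $\cQ,\cP,\rho,t$ from now on, with $a,N$ denoting their new guarding constants. The next lemma shows that the triggers of $\cP$ can be thickened at an arbitrarily small exponential cost.

\begin{lemma}\label{tile}
For all $r,\delta>0$ there are $\rho_1,C>0$ with the following property. For every $n$ there are a finite partition $\cU_n$ of $X$ into sets of $d_n$-diameter at most $r$, and laws $K_U$ on $[0,1]^n$ for $U\in\cU_n$, such that
\[ \sum_{U}K_U\le Ce^{(h+\delta)n}\nu^n, \]
and for $K_U$-almost every $z$ and all $x\in U$, the pair $(x,z)$ is $t/2$-valid for $\cQ^\rho\cup\cP^{\rho_1}$.
\end{lemma}

\begin{proof}
A \textbf{tile} of length $m$ is an open set $U$ of $d_m$-diameter at most $r$, together with a law $K$ on $[0,1]^m$ that is $t/2$-valid for $\cQ^\rho\cup\cP$ at all points of $U$. Let $U^k$ be the interior of the set of points of $U$ at which this remains true for $\cP^{1/k}$. Since the triggers are closed, $U^k$ increases to $U$. Put $r':=\min\{r/2,\rho\}$. A law that is $t/2$-valid at $x$ for $\cQ^{2\rho}\cup\cP$ gives a tile around $x$. It consists of the $x'$ with $d_m(x,x')<r'$ that meet a trigger of $\cP$ during $[0,m)$ only when $x$ meets the same trigger.

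We first construct, for large $m$, a finite family $\mathcal F_m$ of tiles of length $m$ whose laws sum to at most $e^{(h+\delta/2)m}\nu^m$. For every ergodic measure, almost every point will be covered by $\mathcal F_m$ for all large $m$. There are two kinds of tiles.

For each word $y$ of length at most $(1+\frac{\delta}{4h})m$ and each interval $[i,i+m)$ in it, take the tile around $f^ix_y$ whose law is the conditional law of $z_{[i,i+m)}$ given $y$ in (P1), for the set of all bricks. These laws sum to $O(m^2e^{(h+\delta/4)m})\nu^m$ at most. Suppose that $x$ is typical for a measure carried by $\pi(\Sigma)$. For a large constant $N'$, let $y$ be $\alpha$ followed by the loops of $x$ that meet $[-N',m+N')$. Then $|y|=m+o(m)$, and by (T1) and Lemma~\ref{dict}(ii), $x$ lies in one of the tiles of $y$.

For the second kind, fix a finite Borel partition of $X$ with diameters less than $r'$. By universal coding~\cite[Section~II.1]{Sh}, there are sets of at most $e^{(h-c)m}$ itineraries of length $m$ that eventually contain the itinerary of almost every point, for every ergodic measure of entropy at most $h-2c$. Let $S$ be a maximal $r'$-separated set, in $d_m$, of points with such itineraries. Then $|S|\le e^{(h-c)m}$. For $x\in S$, take the law $K_x$ from (P2), on the set of $x'$ with $d_m(x,x')<r'$ that meet no trigger of $\cP$ during $[0,m)$. By (T3), these tiles handle all the remaining ergodic measures.

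By compactness, there are $m_1$ and $\rho_2>0$ such that among any $m_1$ consecutive points of an orbit, one is farther than $\rho_2$ from all forward triggers of $\cQ^\rho\cup\cP$. Call such sites very free. By Lemma~\ref{dict}(iv), every point lies in a tile of length $m_1$ whose law is $\nu^{m_1}$ conditioned on a ball of radius $t/2$. Fix finitely many of these, the \textbf{short} tiles, whose sets $U^k$ cover $X$ for large $k$.

Let $m_2$ be large and $\eps'$ small. Let $V_k$ be the union of the sets $U^k$ over the tiles in $\mathcal F_m$, $m_2\le m\le k$. The compact sets $X\setminus V_k$ decrease to a set that is null for every invariant measure. By upper semicontinuity and compactness of the space of invariant measures, we can fix $k$ so that $X\setminus V_k$ has measure less than $\eps'$ for all of them. Every orbit segment of length $n$ then visits it at most $\eps'n+O(1)$ times. Put $\rho_1:=\min\{1/k,\rho_2\}$.

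Parse the orbit of $x$, starting at time $0$. At time $i$, if $f^ix\in V_k$, choose a tile witnessing this, and otherwise choose a short tile with $f^ix\in U^k$. If the tile has length $m$, move to the last very free site in $(i,i+m]$. Continue until time $n$ is reached. Let $\cU_n$ be the partition according to the times and tiles used. To sample $K_U$, sample the tiles independently, use each one until the next time of the parsing, and replace the entries at these times by samples of $\nu(\cdot\mid[0,a])$. Validity follows by gluing.

The parsing has at most $n/(m_2-m_1)+\eps'n+O(1)$ steps. For a step of length $s$, the laws of all tiles that could be used contribute at most $C'e^{(h+\delta/2)s}\nu^s$, where $C'$ does not depend on $m_2$ or $k$. The last step may overshoot $n$, which costs a constant. If $m_2$ is large and $\eps'$ is small, then the number of choices of times and the powers of $C'$ together contribute $O(e^{\delta n/2})$.
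\end{proof}

\begin{proof}[Proof of Lemma~\ref{step}]
We show that $\cQ^{\rho/2}\cup\cP^{\rho'}$ satisfies (P1) and (P2), with $t/8$ in place of $t$, for some small $\rho'>0$. It is guarded when $\rho'$ is small. Then $\cQ\cup\cP^{\rho'/2}$ is feasible, and it has the required properties by Lemma~\ref{dict}(i).

Fix $\bar\gamma=\gamma_j$, longer than $N$ and than all the words in Lemma~\ref{dict}(ii), such that~\eqref{close} holds for $\rho/2$. By~\eqref{avoid}, there is $c_1>0$ such that $\sum e^{-(h-c_1)|w|}$ converges both over bricks and over words avoiding $\bar\gamma$. Choose $\tau$ with $\omega(\tau)\le t/16$, then $\delta<\tau\min\{c,c_1\}/8$, and then $r$ as in (E). Apply Lemma~\ref{tile} with $r/3$ and $\delta$. Write $K_x$ for the law of the element of $\cU_n$ containing $x$.

\emph{Property {\rm(P2)}.} Let $S$ be as in (P2). By (E), $\sum_{x\in S}K_x\le O(e^{(h+2\delta)n})\nu^n$, and this measure has mass at most $e^{(h-c)n}$. Compose each $K_x$ with the transport of Lemma~\ref{move}(b). The sum becomes at most $O(e^{(h-6\delta)n})\nu^n$. Next lift each coordinate through $Q$, apply $s\mapsto\eps'+(1-\eps')s$, and project back. This moves entries by at most $\omega(\eps')$, places them in $[Q(\eps'),1]$, and multiplies the bound by $(1-\eps')^{-n}$. For small $\eps'$ we obtain (P2).

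\emph{A counting bound.} Each $U\in\cU_m$ contains $x_w$ for only $O(e^{\delta m})$ words $w$ of length $m$. Indeed, suppose there are $k$ such words, and fix $j'$ such that~\eqref{close} holds for $r/3$. Consider the $k^s$ points $x_y$ with $y=w_1\gamma_{j'}\cdots w_s\gamma_{j'}$, where the $w_i$ are among these words. They use a fixed finite set of states, whose sets $\Lambda$ are compact and disjoint. So they are $r'$-separated in $d_{|y|}$ for some $r'$ independent of $s$. Their orbits are within $r$ of each other along the $w_i$. Sorting them by their approximate positions along the copies of $\gamma_{j'}$ divides them into $C_0^s$ sets of $d_{|y|}$-diameter at most $r$, with $C_0$ independent of $m$. Applying (E) and letting $s\to\infty$ gives $k\le C_0e^{\delta(m+|\gamma_{j'}|)}$.

\emph{Defects.} Choose $N_1$ large, then $L$ large, and finally $\rho'\le\rho_1/2$ small. Let $\Gamma\supset\Gamma_L$, and let $y$ be uniform in $W_n(\Gamma)$. Call a brick \textbf{long} if it is not in $\Gamma_L$. Remove from $y$ the copies of $\bar\gamma$ that are farther than $N_1$ from every long brick. The remaining pieces that contain a long brick are the \textbf{defects}, and the copies of $\bar\gamma$ adjacent to defects are the \textbf{walls}. The maximal stretches outside defects and walls are called \textbf{tame}. The \textbf{layout} is the list of positions of the defects. Given the layout, the defects and tame stretches are independent. A tame stretch is uniform in some $W_m(\Gamma_L)$. A defect is uniform in a set that depends only on its length and on which ends of $y$ it touches.

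In a defect, a maximal stretch without long bricks consists of a word avoiding $\bar\gamma$ between two words of length at most $N_1+|\bar\gamma|$. The sum of $e^{-(h-c_1)|w|}$ over such stretches is finite and bounded independently of $L$, while the sum over long bricks tends to $0$ as $L\to\infty$. So for large $L$, the sum over all possible defects is at most $1$. In particular, there are at most $e^{(h-c_1)m}$ possible defects of length $m$.

Given $y$, we sample $z$ independently on the pieces. On tame stretches we use (P1) from Lemma~\ref{dict}, for $\Gamma_L$. On walls we use independent samples of $\nu(\cdot\mid[0,a])$. For a defect of length $m$, consider $\sum_we^{-hm}K_{x_w}$, summed over its possible values. This measure has mass at most $e^{-c_1m}$, and by the counting bound it is at most $O(e^{2\delta m})\nu^m$. Lemma~\ref{move}(b) transports it to a measure bounded by
\begin{equation}\label{load}
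O(e^{-6\delta m})\,\nu^m .
\end{equation}
On a defect $w$ we sample $K_{x_w}$ and apply this transport.

We check that $(x_y,z)$ is $t/4$-valid. For $\cQ^{\rho/2}$ this follows from~\eqref{close} and gluing across the walls. Suppose that $f^ix_y$ lies in a trigger of $\cP^{\rho'}$, and consider the bounded interval around $i$ on which the original trigger specifies states. There are two cases.
\begin{itemize}
\item The interval meets no long brick. Only finitely many states can then occur in it, so for small $\rho'$ disjointness forces $f^ix_y$ to lie in the original trigger. The word $v$ of this trigger does not contain $\bar\gamma$, so it lies in a single defect or tame stretch $w$. Then $x_w$ meets the same trigger.
\item The interval meets a long brick. Then $i$ lies in a defect $w$, far from its walls. For large $N_1$, (T1) shows that $f^ix_y$ is within $\rho_1/2$ of the corresponding point on the orbit of $x_w$. That point lies in the trigger of $\cP^{\rho_1}$.
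\end{itemize}
In both cases the conclusion holds by the choice of $z$ on $w$.

\emph{The law of $z$.} Up to normalization, the density $g$ of $z$ with respect to $\nu^n$ is a sum over layouts of products. A tame stretch of length $m$ contributes the constant $u_m(\Gamma_L)$. A wall contributes $e^{-h|\bar\gamma|}$ times a bounded density. A defect contributes a density bounded as in~\eqref{load}.

Compare a layout having a defect on the interval $I$ with the layout obtained by deleting that defect. The numbers $u_m(\Gamma_L)$ are supermultiplicative, and $u_m(\Gamma_L)\ge e^{-\delta m}$ for $m>L$ when $L$ is large, by~\eqref{lower}. So at every $z$, the first term is at most $O(e^{-5\delta|I|})$ times the second, with a constant independent of $L$, $\Gamma$ and $n$. For fixed $I$, deletion is injective on layouts. Hence the layouts in which a given site $i$ belongs to a defect or a wall contribute at most $\eps_Lg$, where
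\[ \eps_L=O\Big(\sum_{m>L}me^{-5\delta m}\Big)\to0\qquad\text{as }L\to\infty. \]
The other terms of $g$ do not depend on $z_i$. The conditional law of $z_i$ given the other coordinates is therefore within total variation distance $\eps_L$ of $\nu$. Take $L$ so large that $\omega(\eps_L)\le t/8$. By Lemma~\ref{move}(a), moving $z$ by at most $t/8$ gives it the law $\nu^n$. This proves (P1).
\end{proof}

\begin{thebibliography}{99}
\bibitem{AM} R.~Adler and B.~Marcus. Topological entropy and equivalence of dynamical systems. \emph{Mem. Amer. Math. Soc.} 219, 1979.
\bibitem{AW} R.~Adler and B.~Weiss. Entropy, a complete metric invariant for automorphisms of the torus. \emph{Proc. Nat. Acad. Sci. USA} 57, 1967.
\bibitem{AJR} M.~Akcoglu, A.~del Junco and M.~Rahe. Finitary codes between Markov processes. \emph{Z. Wahrsch. Verw. Gebiete} 47, 1979.
\bibitem{Bo} R.~Bowen. Entropy-expansive maps. \emph{Trans. Amer. Math. Soc.} 164, 1972.
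\bibitem{BB} M.~Boyle and J.~Buzzi. The almost Borel structure of surface diffeomorphisms, Markov shifts and their factors. \emph{J. Eur. Math. Soc.} 19, 2017.
\bibitem{BBG} M.~Boyle, J.~Buzzi and R.~G\'omez. Almost isomorphism for countable state Markov shifts. \emph{J. Reine Angew. Math.} 592, 2006.
\bibitem{Bu1} J.~Buzzi. Intrinsic ergodicity of smooth interval maps. \emph{Israel J. Math.} 100, 1997.
\bibitem{Bu2} J.~Buzzi. The degree of Bowen factors and injective codings of diffeomorphisms. \emph{J. Mod. Dyn.} 16, 2020.
\bibitem{BCS1} J.~Buzzi, S.~Crovisier and O.~Sarig. Measures of maximal entropy for surface diffeomorphisms. \emph{Ann. of Math.} 195, 2022.
\bibitem{BCS2} J.~Buzzi, S.~Crovisier and O.~Sarig. Strong positive recurrence and exponential mixing for diffeomorphisms. arXiv:2501.07455.
\bibitem{Ga} U.~Gabor. On the failure of Ornstein theory in the finitary category. arXiv:1909.11453.
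\bibitem{Gu} B.~Gurevich. Shift entropy and Markov measures in the path space of a denumerable graph. \emph{Dokl. Akad. Nauk SSSR} 192, 1970.
\bibitem{KS1} M.~Keane and M.~Smorodinsky. Bernoulli schemes of the same entropy are finitarily isomorphic. \emph{Ann. of Math.} 109, 1979.
\bibitem{KS2} M.~Keane and M.~Smorodinsky. Finitary isomorphisms of irreducible Markov shifts. \emph{Israel J. Math.} 34, 1979.
\bibitem{LT} G.~Liao and Y.~Tong. A prime orbit theorem for smooth surface diffeomorphisms. arXiv:2608.10971.
\bibitem{MS} T.~Meyerovitch and Y.~Spinka. Entropy-efficient finitary codings. \emph{J. Mod. Dyn.} 20, 2024.
\bibitem{Ru} D.~Rudolph. A mixing Markov chain with exponentially decaying return times is finitarily Bernoulli. \emph{Ergodic Theory Dynam. Systems} 2, 1982.
\bibitem{RS} R.~R\"uhr and O.~Sarig. Effective intrinsic ergodicity for countable state Markov shifts. arXiv:2112.01186.
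\bibitem{Sa} O.~Sarig. Symbolic dynamics for surface diffeomorphisms with positive entropy. \emph{J. Amer. Math. Soc.} 26, 2013.
\bibitem{Sh} P.~Shields. \emph{The Ergodic Theory of Discrete Sample Paths}. Amer. Math. Soc., 1996.
\bibitem{Sp} Y.~Spinka. A new proof of finitary isomorphism for Markov chains. arXiv:2506.04069.
\bibitem{St} V.~Strassen. The existence of probability measures with given marginals. \emph{Ann. Math. Statist.} 36, 1965.
\end{thebibliography}

\end{document}
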